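\documentclass[10pt]{article}
\usepackage{a4wide,amsmath}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\parindent0pt
\parskip0.5em

\begin{center}
\textbf{\Large The Quark-Flavor Scheme of $\eta$-$\eta'$ Mixing in QCD:\\
An Exact Form and an Inequality}
\vskip 2\baselineskip
\textbf{Abstract} \\[0.5\baselineskip]
\parbox{\textwidth}{Two statements on the mixing scheme of Feldmann,
Kroll and Stech are derived for arbitrary quark masses and numbers of
colors. First, the single-angle form of the decay constants is exact
for one and only one normalization of the singlet axial current. The
three mixing parameters are then scale independent, and the
OZI-violating couplings drop out of them through next-to-leading order.
Second, the quark-disconnected pseudoscalar correlators form a positive
semidefinite matrix at every Euclidean momentum. The scheme, with its OZI
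values, saturates this inequality. Together with the index theorem the
inequality fixes the sign of OZI violation in the octet channel:
$f_8^2+R\ge(f_\pi^2+2f_{\eta_s}^2)/3=(166\,{\rm MeV})^2$.
The contribution $R$ of higher states vanishes through
next-to-next-to-leading order.}
\vskip 1.5\baselineskip
\end{center}

In their studies of the $\eta$-$\eta'$ system, Feldmann, Kroll and Stech
(FKS) \cite{FKS1,FKS2} argued that the decay constants can follow the
mixing of the states in at most one basis, and proposed that this is the
quark-flavor basis. The proposal has since been examined in large-$N_c$
chiral perturbation theory (ChPT), up to next-to-next-to-leading order
(NNLO) \cite{Leut,KL,Feld,NNLO}, and on the lattice \cite{RQCD,ETM}.
There it is an approximation which neglects scale-dependent terms
violating the Okubo-Zweig-Iizuka (OZI) rule. What is known about these
terms comes from a truncated expansion or from fits. We ask instead
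what can be said about the scheme in QCD without any expansion. We
first bring it into an exact form. We then derive an inequality which
its parameters must obey.

We work with $m_u=m_d=\hat m$ at vanishing vacuum angle, and neglect
electromagnetism and the widths of $P=\eta,\eta'$. The decay constants
are defined by $\langle0|J^i_{\mu5}|P\rangle=if^i_Pp_\mu$, with
$f_\pi=130.4$~MeV. The currents with flavor content
$q=(u\bar u+d\bar d)/\sqrt2$ and $s=s\bar s$ are related to the octet and
singlet currents by
\begin{equation}
J^8=v\cdot J\ ,\qquad J^1=c\cdot J/\sqrt3\ ,\qquad
J=(J^q,J^s)\ ,\quad v=(1,-\sqrt2)/\sqrt3\ ,\quad c=(\sqrt2,1)\ .
\label{basis}
\end{equation}
Note that $v\cdot c=0$. In the general parametrization of
Ref.~\cite{Leut},
\begin{equation}
(f^8_\eta,f^8_{\eta'})=f_8\,(\cos\theta_8,\sin\theta_8)\ ,\qquad
(f^1_\eta,f^1_{\eta'})=f_1\,(-\sin\theta_1,\cos\theta_1)\ .
\label{two}
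\end{equation}
We assume that these two vectors are linearly independent, as they are
in nature, and choose the signs of the states such that
$|\theta_1-\theta_8|<\pi/2$. The FKS ansatz reads
\begin{equation}
\begin{pmatrix}f^q_\eta&f^s_\eta\\ f^q_{\eta'}&f^s_{\eta'}\end{pmatrix}
=U(\phi)\,{\rm diag}[f_q,f_s]\ ,\qquad
U(\phi)=\begin{pmatrix}\cos\phi&-\sin\phi\\ \sin\phi&\cos\phi\end{pmatrix}.
\label{fks}
\end{equation}
A matrix of positive determinant has this form if and only if its two
columns are orthogonal.

The singlet current is renormalized multiplicatively \cite{Kodaira}.
Hence $f_1$ depends on the scale $\mu$, whereas $f_8$, $\theta_8$ and
$\theta_1$ do not. The RQCD collaboration has stressed that
Eq.~(\ref{fks}) therefore cannot hold at all scales, and found it well
satisfied near $1$--$2$~GeV \cite{RQCD}. Kaiser and Leutwyler showed how
a rescaling of $J^1$ acts on the OZI-violating couplings of ChPT
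\cite{KL}. We use this freedom exactly.

Replace $J^1$ by $ZJ^1$ with $Z>0$, and consider an arbitrary basis
\[
J^a=\cos\beta\,J^8+\sin\beta\,ZJ^1\ ,\qquad
J^b=-\sin\beta\,J^8+\cos\beta\,ZJ^1\ .
\]
Neither step changes the sign of the determinant. With $r=Zf_1/f_8$ and
$S=\sin(\theta_1-\theta_8)$, Eq.~(\ref{two}) gives
\begin{equation}
\sum_Pf^a_Pf^b_P=r f_8^2\left[\frac12\Big(r-\frac1r\Big)\sin2\beta
-S\cos2\beta\right].
\label{orth}
\end{equation}
For $S\ne0$ and given $Z$, this vanishes for exactly one $\beta$ modulo
$\pi/2$. Conversely, $r-1/r$ increases from $-\infty$ to $\infty$ on
$r>0$. For given $\beta$ with $\sin2\beta\neq0$ it thus vanishes for
exactly one $Z$. This sharpens the statement of Ref.~\cite{FKS2}:

{\it For $\theta_1\ne\theta_8$, each normalization of the singlet
current admits exactly one basis in which the decay constants mix with a
single angle. Each basis other than the octet-singlet one has this
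property for exactly one normalization.}

The quark-flavor basis has $\tan\beta=\sqrt2$. For any $S$, including
$S=0$, the condition becomes $1/r-r=S/\sqrt2$, with the solution
\begin{equation}
r=\sqrt{1+\frac{S^2}{8}}-\frac{S}{2\sqrt2}\ ,\qquad Z=r\,\frac{f_8}{f_1}\ .
\label{r}
\end{equation}
We mark quantities in this normalization by a hat. The squared lengths
of the two columns are $f_8^2(1+2r^2-2\sqrt2\,rS)/3$ and
$f_8^2(2+r^2+2\sqrt2\,rS)/3$, where $rS=\sqrt2(1-r^2)$. To find the
angle, rotate Eq.~(\ref{fks}) back to the octet-singlet basis. This gives
the relations of Ref.~\cite{FKS1},
\[
\hat\phi-\theta_8=\arctan(\sqrt2\hat f_s/\hat f_q)\ ,\qquad
\hat\phi-\theta_1=\arctan(\sqrt2\hat f_q/\hat f_s)\ .
\]
Both angles lie in $(0,\pi/2)$ and the product of their tangents is $2$.
The cosine of their sum is therefore $-1/3$ times the cosine of their
difference. We arrive at
\begin{equation}
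\hat f_q=f_8\sqrt{2r^2-1}\ ,\qquad \hat f_s=f_8\sqrt{2-r^2}\ ,\qquad
\hat\phi=\frac{\theta_8+\theta_1}{2}
+\frac12\arccos\Big[-\frac13\cos(\theta_1-\theta_8)\Big]\ .
\label{inv}
\end{equation}
{\it With the normalization (\ref{r}), Eq.~(\ref{fks}) is exact. Its three
parameters do not involve $f_1$ and are independent of the
renormalization scale and scheme.}

Equation~(\ref{r}) is an on-shell renormalization condition, and $Z$
depends on the quark masses. In an amplitude containing the
$\overline{\rm MS}$ current one has to insert
$f^1_P(\mu)=\hat f^1_P/Z(\mu)$. The factor $Z$ cancels in the ratio
$f^1_\eta/f^1_{\eta'}$, which governs the $g^*g^*$ form factors of
Ref.~\cite{FKS2}.

The form (\ref{fks}) by itself is thus no test of the OZI rule. The
dynamical content of the scheme lies in the values of the parameters.
Let
\[
(\bar f_q,\bar M_q)=(f_\pi,M_\pi)\ ,\qquad
(\bar f_s,\bar M_s)=(f_{\eta_s},M_{\eta_s})
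\]
be the decay constants and masses found in the quark-connected
correlators. Here $\eta_s$ is the $s\bar s$ state without annihilation,
familiar from lattice QCD \cite{HPQCD}. The OZI rule suggests
$f_i=\bar f_i$. For $m_s=\hat m$ one has $\theta_8=\theta_1=0$ and
$f_8=f_\pi$, so Eq.~(\ref{inv}) gives $\hat f_q=\hat f_s=f_\pi$. In this
limit the OZI values are exact for any $N_c$, however much $f_1$ differs
from $f_\pi$.

For unequal masses we use the counting
$p^2\sim m\sim1/N_c\sim\delta$ and the next-to-leading order (NLO)
Lagrangian of Ref.~\cite{KL}. Take the chiral field to be
${\rm diag}[e^{i\varphi_k}]$ with $\varphi_u=\varphi_d=\sqrt2x_q$ and
$\varphi_s=2x_s$, so that $\psi=\sum_k\varphi_k=2\,c\cdot x$. The
single-trace terms are flavor diagonal and determine $\bar f_i$ and
$\bar M_i$. The other quadratic terms are
\[
-\frac{\tau}{2}\psi^2+\frac{f^2\Lambda_1}{24}D_\mu\psi D^\mu\psi
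-\frac{f^2\Lambda_2}{12}\,\psi\sum_k\bar M_k^2\varphi_k\ ,
\]
where $f$ is the decay constant in the chiral limit and
$\Lambda_{1,2}=O(\delta)$. With $\bar f$ and $\bar M$ read as diagonal
matrices, the sum is $\frac12Dx^TG\,Dx-\frac12x^TAx$, where
\begin{equation}
G=\bar f^2+\frac{f^2\Lambda_1}{3}\,cc^T\ ,\qquad
A=\bar f^2\bar M^2+4\tau\,cc^T
+\frac{f^2\Lambda_2}{3}\,\{cc^T,\bar M^2\}\ .
\label{GA}
\end{equation}
The normal modes obey $Ax_P=M_P^2Gx_P$ and $x_P^TGx_{P'}=\delta_{PP'}$,
and the decay constants are $f_P=Gx_P$. It follows that
$G=\sum_Pf_Pf_P^T$ and $A=\sum_PM_P^2f_Pf_P^T$.

The rescaling of $J^1$ multiplies $f_P$ by $1+(Z-1)cc^T/3$, with
$Z-1=O(\delta)$. To this order it shifts $\Lambda_1$ by $2(Z-1)$, shifts
$\Lambda_2$ by $Z-1$, and replaces $\tau$ by $\hat\tau=Z^2\tau$
\cite{KL}. Since $\hat G={\rm diag}[\hat f_q^2,\hat f_s^2]$ by
construction, $Z-1=-\Lambda_1/2$ and $\hat f_i=\bar f_i$. The mass matrix
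in the flavor basis is
${\cal M}^2=U^T{\rm diag}[M_\eta^2,M_{\eta'}^2]\,U=\hat f^{-1}\hat A\hat f^{-1}$.
Up to relative order $\delta^2$ it becomes
\begin{equation}
{\cal M}^2=\bar M^2+4\hat\tau\,bb^T\ ,\qquad
b_i=\frac{c_i}{\bar f_i}\left[1+(2\Lambda_2-\Lambda_1)\,
\frac{f^2\bar M_i^2}{24\hat\tau}\right].
\label{mass}
\end{equation}
Thus $\det({\cal M}^2-\bar M^2)=0$. This condition is linear in
$\sin^2\hat\phi$, because
${\cal M}^2_{qq}=M_\eta^2+(M_{\eta'}^2-M_\eta^2)\sin^2\hat\phi$ while the
trace and determinant of ${\cal M}^2$ are fixed. Altogether,
\begin{equation}
\hat f_q=f_\pi\ ,\qquad \hat f_s=f_{\eta_s}\ ,\qquad
\sin^2\hat\phi=\frac{(M_\eta^2-M_\pi^2)(M_{\eta'}^2-M_{\eta_s}^2)}
{(M_{\eta_s}^2-M_\pi^2)(M_{\eta'}^2-M_\eta^2)}\ ,
\label{nlo}
\end{equation}
with relative errors $O(\delta^2)$. FKS obtained formulas of this form
by neglecting $\Lambda_1$ and $\Lambda_2$. For the invariant parameters
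they hold with both couplings present. The combination
$2\Lambda_2-\Lambda_1$ survives only in the vector $b$. In terms of $f_8$,
$\theta_8$ and $\theta_1$, Eq.~(\ref{nlo}) restates the NLO results of
Ref.~\cite{Leut}.

Let us now leave the expansion and show that QCD restricts the deviation
from these values. The tool is the positivity of the Euclidean measure,
as in the classical QCD inequalities \cite{Ineq}, which have also been
used to constrain chiral couplings \cite{CLT}. Those inequalities mostly
avoid disconnected diagrams. Here the disconnected diagrams are the
object of the inequality.

We regularize QCD on a periodic lattice of spacing $a$ and volume $V$.
The Dirac operator is taken to satisfy \cite{GW}
\[
\gamma_5{\cal D}+{\cal D}\gamma_5=a{\cal D}\gamma_5{\cal D}\ ,\qquad
{\cal D}^\dagger=\gamma_5{\cal D}\gamma_5\ .
\]
It is then normal, with eigenvalues on the circle $|1-a\lambda|=1$, and
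$\gamma_5$ maps the eigenspace of $\lambda$ onto that of $\lambda^*$.
With $\Gamma=1-a{\cal D}/2$, a quark of mass $m>0$ has the kernel
${\cal D}+m\Gamma$. The non-real eigenvalues of this kernel come in
conjugate pairs and the real ones are $m$ and $2/a$. The measure is
therefore positive. The mass terms in the divergences of the currents are
\begin{equation}
H^q=\sqrt2\,\hat m\,(\bar u\,i\gamma_5\Gamma u+\bar d\,i\gamma_5\Gamma d)\ ,
\qquad H^s=2m_s\,\bar s\,i\gamma_5\Gamma s\ .
\end{equation}
They need no renormalization. Their contractions involve
${\cal S}_i=\Gamma({\cal D}+m_i\Gamma)^{-1}$, where $m_q=\hat m$, and
give
\begin{equation}
\Pi_{ij}(x)=\langle H^i(x)H^j(0)\rangle=\delta_{ij}\,C_i(x)-D_{ij}(x)\ .
\label{wick}
\end{equation}
The connected and disconnected parts are
\begin{equation}
C_i(x)=4m_i^2\,\langle{\rm tr}\,{\cal S}_i(x,0){\cal S}_i(x,0)^\dagger\rangle\ ,
\quad
D_{ij}(x)=4c_ic_j\,\langle\ell_i(x)\ell_j(0)\rangle\ ,\quad
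\ell_i(x)=m_i\,{\rm tr}\,\gamma_5{\cal S}_i(x,x)\ .
\end{equation}

The loops $\ell_i$ have two properties on every gauge field. They are
real, since $\gamma_5{\cal S}_i$ is hermitian. And their integral does
not depend on the mass. To see this, evaluate
${\rm Tr}\,\gamma_5{\cal S}_i$ in the eigenbasis of ${\cal D}$. Non-real
eigenvalues do not contribute, because $\gamma_5$ maps their eigenspaces
onto orthogonal ones. At $\lambda=2/a$ the factor $\Gamma$ vanishes, and
at $\lambda=0$ one has ${\cal S}_i=1/m_i$. What remains is the index
theorem \cite{Index},
\begin{equation}
a^4\sum_x\ell_q(x)=a^4\sum_x\ell_s(x)=\nu\ ,
\label{index}
\end{equation}
where $\nu$ is the difference between the numbers of zero modes of the
two chiralities.

Denote Fourier transforms by a tilde. Translation invariance and the
reality of the loops give
\begin{equation}
\tilde D_{ij}(p)=\frac{4c_ic_j}{V}\,
\big\langle\tilde\ell_i(p)\,\tilde\ell_j(p)^*\big\rangle\ .
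\label{gram}
\end{equation}
This is a Gram matrix with respect to a positive measure. It is real,
since $x\to-x$ is a lattice rotation. With
$\chi_t=\langle\nu^2\rangle/V$, Eqs.~(\ref{index}) and (\ref{gram}) imply:

{\it The matrix $\tilde D(p)$ is positive semidefinite for every
Euclidean momentum, and}
\begin{equation}
\tilde D_{qq}(p)\,\tilde D_{ss}(p)\ \ge\ \tilde D_{qs}(p)^2\ ,\qquad
\tilde D(0)=4\chi_t\,cc^T\ .
\label{cs}
\end{equation}
The identity at $p=0$ is well known \cite{Chi}. What we add is its
combination with positivity at $p\ne0$. Since $v\cdot c=0$, the octet
component
\begin{equation}
\tilde D_{88}(p)=v^T\tilde D(p)\,v
=\frac{8}{3V}\,\big\langle|\tilde\ell_q(p)-\tilde\ell_s(p)|^2\big\rangle
\end{equation}
is nonnegative and vanishes at $p=0$. The origin is an absolute minimum,
so the slope in $Q^2=p^2$ has a definite sign. By Eq.~(\ref{wick}),
$-D_{88}=\Pi_{88}-(C_q+2C_s)/3$. Subtracting $\tilde D_{88}(0)=0$ we obtain
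\begin{equation}
\Delta(Q^2)\equiv\int d^4x\,\frac{1-\cos p\cdot x}{Q^2}
\left[\Pi_{88}(x)-\frac13C_q(x)-\frac23C_s(x)\right]
=\frac{\tilde D_{88}(p)}{Q^2}\ \ge\ 0\ .
\label{main}
\end{equation}
With the integral read as a sum, this holds on every finite lattice.

As usual, we assume that the infinite-volume and continuum limits exist
and that the correlators decay exponentially. The integral then converges
at large distances, also for $Q^2\to0$. At short distances each loop
needs a chirality flip in addition to its explicit factor $m_i$. Hence
$D_{ij}(x)\sim m_i^2m_j^2/x^4$ up to logarithms, which is integrable with
the weight $1-\cos p\cdot x=O(x^2)$. The same weight removes the contact
term. So $\Delta$ is finite and scale independent, and the inequality
survives both limits.

The octet current has no anomaly, so
$\langle0|v\cdot H|n\rangle=f^8_nM_n^2$ for every state $n$. Such a state
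contributes $(f^8_n)^2M_n^4/(M_n^2+Q^2)$ to $\tilde\Pi_{88}$, and hence
$(f^8_n)^2M_n^2/(M_n^2+Q^2)$ to $\Delta$. The poles of $\pi$ in $C_q$ and
of $\eta_s$ in $C_s$ enter in the same way. At $Q^2=0$ the $\eta$ and
$\eta'$ add up to $f_8^2$. Let $R$ be the part of $\Delta(0)$ left after
these four poles have been removed. Then
\begin{equation}
\hat f_q^2+2\hat f_s^2=3f_8^2\ \ge\ f_\pi^2+2f_{\eta_s}^2-3R\ .
\label{bound}
\end{equation}
{\it Summed over all states, OZI violation can only increase the squared
octet decay constants.}

The remainder $R$ is a difference between the higher states of the full
and the connected correlators, so their OZI-allowed contributions cancel
in it. Its order in $\delta$ is easily found. Multi-meson cuts first appear
at two loops, that is at relative order $\delta^4$. Below that order
$\tilde D_{88}$ is the sum of the four poles and a polynomial in $Q^2$,
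and $R$ is the linear coefficient of the polynomial. This coefficient
contains two quark masses from the sources and no inverse powers of light
masses. It comes from diagrams with two quark loops, which are
$O(N_c^0)$. Since $f_8^2=O(N_c)$,
\begin{equation}
R/f_8^2=O(m_s^2/N_c)=O(\delta^3)
\end{equation}
up to logarithms. Thus $R$ vanishes through NNLO. This last step is power
counting. Equations~(\ref{main}) and (\ref{bound}) do not depend on it,
but we have no rigorous numerical bound on $R$.

The FKS scheme has a distinguished place among the solutions of
Eq.~(\ref{cs}). With its OZI values it consists of the relations
\cite{FKS1,Feld}
\begin{equation}
h^i_P\equiv\langle0|H^i|P\rangle=U_{Pi}\,\bar h_i\ ,\qquad
{\cal M}^2_{ij}=\bar M_i^2\delta_{ij}+\frac{4\tau c_ic_j}{\bar f_i\bar f_j}\ ,
\label{ozi}
\end{equation}
where $\bar h_i=\bar f_i\bar M_i^2$. The four poles of $\tilde D$ then sum to
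$\bar h\,[(\bar M^2+Q^2)^{-1}-({\cal M}^2+Q^2)^{-1}]\,\bar h$. The two
matrices to be inverted differ by a term of rank one, and one finds
\begin{equation}
\tilde D_{ij}=\frac{4\tau\,w_iw_j}
{1+4\tau\sum_kc_k^2/[\bar f_k^2(\bar M_k^2+Q^2)]}\ ,\qquad
w_i=\frac{c_i\bar M_i^2}{\bar M_i^2+Q^2}\ .
\end{equation}
This matrix has rank one for all $Q^2$. Moreover $v\cdot w=O(Q^2)$, so
that $\Delta(0)=0$. {\it The scheme saturates both (\ref{cs}) and
(\ref{bound}).} It amounts to a perfect correlation of the light and
strange quark loops at every momentum. In QCD the correlation is perfect
at $p=0$, and the slope $\Delta(0)$ measures how fast it is lost.

There is also a converse. Suppose that $\tilde D$ consists of the four
poles alone and decreases faster than $1/Q^2$. The latter condition says
$\sum_Ph^i_Ph^j_P=\delta_{ij}\bar h_i^2$, which is the first relation in
(\ref{ozi}) with an orthogonal $U$. The index theorem then requires
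$\bar h(\bar M^{-2}-{\cal M}^{-2})\bar h=4\chi_tcc^T$. Solving for
${\cal M}^2$ gives the second relation, with
$1/\tau=1/\chi_t-4\sum_kc_k^2/(\bar f_k^2\bar M_k^2)$. Under these two
hypotheses the mixing pattern and the mass matrix follow without an
assumption about Fock states.

We close with some applications and a check.

\vskip0.5em{\it Invariant mixing parameters:}

Table~\ref{tab} applies Eqs.~(\ref{r}) and (\ref{inv}) to published
determinations. In Eq.~(\ref{nlo}) we use $f_{\eta_s}=181.14(55)$~MeV and
$M_{\eta_s}=688.5(2.2)$~MeV \cite{HPQCD}, and $M_\pi=135$~MeV. The ChPT
set of Ref.~\cite{Leut} does not have the form (\ref{fks}) as it stands.
Its invariant parameters nevertheless nearly coincide with the
theoretical ones of FKS, who found $\phi=42.4^\circ$. The whole
difference resides in $Z$.

The RQCD decay constants agree with Eq.~(\ref{nlo}). This is not an
independent test, because they were extrapolated with NLO formulas.
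Their angle is $4.5^\circ$ smaller than our NLO value. This difference
cannot be blamed on $\Lambda_1$, $\Lambda_2$ or the choice of scale. If
it persists, it is an effect of NNLO or beyond.

\begin{table}[t]
\begin{center}
\begin{tabular}{cccc|cccc||l}
$\theta_8$&$\theta_1$&$f_8/f_\pi$&$f_1/f_\pi$&$Z$&$\hat\phi$&
$\hat f_q/f_\pi$&$\hat f_s/f_\pi$&method\\ \hline\hline
$-21.2^\circ$&$-3.7^\circ$&1.27&--&--&$41.8^\circ$&1&1.39&Eq.~(\ref{nlo})\\
\hline
$-25.8^\circ$&$-8.1^\circ$&1.25&1.09&1.03&$37.3(1.5)^\circ$&0.98(5)&1.36(4)&
lattice \cite{RQCD}\\
$-21.2^\circ$&$-9.2^\circ$&1.26&1.17&1.00&$39.3^\circ$&1.07&1.34&
phenom.\ \cite{FKS1}\\
$-20.5^\circ$&$-4^\circ$&1.28&1.25&0.93&$42.1^\circ$&1.02&1.39&
ChPT \cite{Leut}
\end{tabular}
\end{center}
\caption{Octet-singlet parameters and the invariant flavor parameters
that correspond to them. The lattice values of $f_1$ and $Z$ refer to
$\mu=2$~GeV. Lattice errors are propagated without correlations. The
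input in the last two rows is taken from Table~1 of Ref.~\cite{FKS2}.}
\label{tab}
\end{table}

\vskip0.5em{\it The octet decay constant:}

With the same input Eq.~(\ref{bound}) reads
\begin{equation}
\sqrt{f_8^2+R}\ \ge\ 166.0(4)~{\rm MeV}=1.27\,f_\pi\ .
\label{num}
\end{equation}
The right-hand side involves connected correlators only and is known to
a quarter of a percent. The phenomenological value $f_8=1.26f_\pi$ and
the RQCD result $f_8=162.6(4.0)$~MeV lie at this boundary, within their
uncertainties.

The ETM collaboration quotes $f_q=138.6(4.4)$~MeV and
$f_s=170.7(3.3)$~MeV \cite{ETM}. For uncorrelated errors this corresponds
to $f_8=160.7(2.7)$~MeV, two standard deviations below the boundary.
These values were obtained from the $h^i_P$ by means of a relation like
(\ref{ozi}), which neglects OZI violation. The exact relation
$f^8_P=v\cdot h_P/M_P^2$ would allow a direct test with the same data.
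The remainder $R$ can be measured too, by subtracting the four poles
from the disconnected correlator.

\vskip0.5em{\it Kaon loops:}

The sign in Eq.~(\ref{main}) can be checked against the one-loop formulas
of $SU(3)$ ChPT \cite{GL,SS},
\[
\frac{f_\pi}{f}=1-2\mu_\pi-\mu_K+L(M_\pi^2)\ ,\quad
\frac{f^8_\eta}{f}=1-3\mu_K+L(M_\eta^2)\ ,\quad
\frac{f_{\eta_s}}{f}=1-2\mu_K-\mu_{\eta_s}+L(M_{\eta_s}^2)\ .
\]
Here $\mu_P=M_P^2\ln(M_P^2/\mu_\chi^2)/(16\pi^2f^2)$, and $L$ is a
common linear function containing the counterterms. The $\eta'$
contributes only at higher order in this framework. Since
$3M_\eta^2=M_\pi^2+2M_{\eta_s}^2$ at leading order, $L$ cancels and
\begin{equation}
\Delta(0)=\frac{1}{12\pi^2}\left[M_\pi^2\ln M_\pi^2
+M_{\eta_s}^2\ln M_{\eta_s}^2-2M_K^2\ln M_K^2\right]+O(m^2)\ .
\end{equation}
With $2M_K^2=M_\pi^2+M_{\eta_s}^2$ this is nonnegative because $x\ln x$
is convex. Its value, $0.0022$~GeV$^2$, corresponds to $f_8=1.32f_\pi$,
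close to the one-loop result $1.34f_\pi$ of Ref.~\cite{KL}. The one-loop
formula alone leaves open whether higher orders in $m_s$ reverse the sign
of $\Delta(0)$. Equation~(\ref{main}) excludes this for any quark mass.

\vskip0.5em{\it Isospin violation:}

The proof of Eq.~(\ref{main}) applies unchanged to three different
masses and to any real combination $\sum_kv_k\bar q_k\gamma_\mu\gamma_5q_k$
with $\sum_kv_k=0$. For the isovector current $J^3$ it gives
\begin{equation}
(f^3_{\pi^0})^2+(f^3_\eta)^2+(f^3_{\eta'})^2+R_3\ \ge\
(\bar f_u^2+\bar f_d^2)/2\ ,
\end{equation}
where $R_3$ is the corresponding remainder. The exact form (\ref{inv}),
in contrast, relies on isospin symmetry. With three mixing states there
are three orthogonality conditions and still only one factor $Z$.

\vskip0.5em{\bf Summary}

The single-angle form of the $\eta$ and $\eta'$ decay constants in the
quark-flavor basis is exact for a unique normalization of the singlet
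current. Its parameters, given in closed form by Eq.~(\ref{inv}), are
scale independent. They take their OZI values exactly for equal quark
masses, and through NLO otherwise.

Beyond any expansion, the positivity of the measure and the index theorem
lead to the inequalities (\ref{cs}) and (\ref{main}). The scheme of
Feldmann, Kroll and Stech saturates them, and OZI violation in the octet
channel can move away from it in one direction only. For the $\eta$ and
$\eta'$ alone this gives $f_8\ge166$~MeV, up to a contribution of higher
states which starts beyond NNLO and whose size remains to be determined.

\end{document}
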